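\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,booktabs,float,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\above}{}
\let\above\relax
\newcommand{\dom}{\trianglerighteq}

\title{Near-Popular Matchings under Preference Variation:\\ A Square-Root Law for the Unpopularity Margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-sided market need not have a popular matching. In 2008, McCutchen proposed to minimize the unpopularity margin instead, that is, the largest number of votes by which a matching loses an election. The problem is NP-hard, and its approximability has been open. We give a polynomial-time algorithm that finds a matching with margin at most $10\sqrt{n\cdot\OPT}$, where $n$ is the number of agents. It allows ties, an arbitrary matroid constraint, and uncertain, perturbed or multilayer preferences. The guarantee is optimal up to the constant: under the Unique Games Conjecture, it is NP-hard to guarantee $(1-\gamma)\sqrt{n\cdot\OPT}$ for any $\gamma>0$, even for a single profile of strict preferences.

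We also show that, under the same conjecture, no comparable guarantee exists when votes are summed over two profiles. Finally, it is NP-hard to tell whether some matching is popular with probability close to one or every matching is popular with probability close to zero.
\end{abstract}

\section{Introduction}

When indivisible objects are assigned to agents who rank them, two assignments can be compared by letting the agents vote. A matching that loses no such election is \emph{popular}~\cite{Gar}. In one-sided markets, a popular matching can be found in polynomial time whenever one exists~\cite{AIKM}. Existence is fragile, however. Three agents who rank three houses identically already rule it out, whatever the rest of the market looks like.

The difficulty grows when preferences are not known exactly. Cs\'aji~\cite{Csaji} studies four forms of preference variation: independent uncertainty, multiple layers, bounded swaps, and aggregation. In each of them he decides in polynomial time whether a one-sided market has a popular matching, and he leaves the optimization versions for future work. A designer who receives the answer ``no'' still has to choose a matching.

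The standard measure for this choice is the \emph{unpopularity margin}, the number of votes by which a matching loses its worst election. Minimizing it is the minimax voting rule applied to matchings. McCutchen~\cite{McC} introduced the measure and proved that minimizing it is NP-hard. Ruangwises and Itoh~\cite{RI} point out that no approximation algorithm is known, even for a single preference profile. In particular, it was not known whether a matching with margin $o(n)$ can be found when one with margin $o(n)$ exists.

We show that it can, and we determine the loss. If the least margin is an $\eps$-fraction of the electorate, then a fraction of order $\sqrt\eps$ is achievable in polynomial time. Under the Unique Games Conjecture, this order cannot be improved.

\subsection{Contributions and main results}

Throughout, $n$ is the number of agents and $\OPT$ is the least margin.

\begin{enumerate}[leftmargin=*,label=\textnormal{(\roman*)}]
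\item \textbf{An approximation algorithm.}
We find a matching with margin at most $10\sqrt{n\cdot\OPT}$ (Theorem~\ref{thm:alg}). For a single profile this is a $10\sqrt n$-approximation. The theorem holds for weak preferences and any matroid constraint. It covers the worst-case margin in the uncertainty and robust models, the average margin over layers, and, up to sampling error, the expected margin under any distribution that can be sampled. For $\OPT=0$ it returns a matching that is popular in every realization.

\item \textbf{A matching lower bound.}
Under the Unique Games Conjecture (UGC), for small $\eps$ it is NP-hard to distinguish $\OPT\le\eps n$ from $\OPT\ge(1-o(1))\sqrt\eps\,n$ (Theorem~\ref{thm:tight}). This holds for one profile, strict preferences and unit capacities.

\item \textbf{Aggregation behaves differently.}
If votes are summed over two strict profiles, then under the UGC it is NP-hard to distinguish margin at most $\eps n$ from margin at least $(1/2-\eps)n$ (Theorem~\ref{thm:agg}). Thus the four models of~\cite{Csaji}, which are all tractable at margin zero, separate as soon as the margin is positive.

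\item \textbf{Popularity with highest probability.}
This is the optimization problem named in~\cite{Csaji}. For independent random lists, it is NP-hard to distinguish optimum at least $1-\eps$ from optimum at most $\eps$ (Theorem~\ref{thm:prob}). No conjecture is needed here.
\end{enumerate}

A proof of the UGC was recently announced by OpenAI~\cite{UGT}. We keep the conjecture as an explicit hypothesis; given that proof, (ii) and (iii) are unconditional NP-hardness results. Table~\ref{tab:results} gives an overview.

\begin{table}[H]
\centering\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Model & Achievable if $\OPT\le\eps n$ & Hard to beat under the UGC\\
\midrule
Single profile & $10\sqrt\eps\,n$ (Thm.~\ref{thm:alg}) & $(1-o(1))\sqrt\eps\,n$ (Thm.~\ref{thm:tight})\\
Uncertainty, robust & $10\sqrt\eps\,n$ (Thm.~\ref{thm:alg}) & $(1-o(1))\sqrt\eps\,n$ (Thm.~\ref{thm:tight})\\
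Multilayer (average) & $10\sqrt\eps\,n$ (Thm.~\ref{thm:alg}) & $(1-o(1))\sqrt\eps\,n$ (Thm.~\ref{thm:tight})\\
Aggregate, two profiles & $2n$ (trivial) & $(1/2-\eps)n$ (Thm.~\ref{thm:agg})\\
\bottomrule
\end{tabularx}
\caption{Margins obtainable in polynomial time. The term $o(1)$ tends to zero with $\eps$. The second and third rows inherit their lower bound from the first.}
\label{tab:results}
\end{table}

\subsection{Related work}

Huang, Kavitha, Michail and Nasre~\cite{HKMN} compute matchings whose unpopularity is bounded in terms of the number of rounds of their algorithm. These bounds are not relative to the optimum. Kavitha, Kir\'aly, Matuschke, Schlotter and Schmidt-Kraepelin~\cite{Assign} minimize the margin in time $m^{\OPT+O(1)}$, where $m$ is the number of edges, even for partial orders. For branchings with weak preferences, the same authors minimize it in polynomial time~\cite{Branch}. Other responses to nonexistence change the solution concept, to lotteries~\cite{KMN} or to small sets of matchings~\cite{KMS}.

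Popularity under matroid constraints was studied by Kamiyama~\cite{Kam} and by Kavitha, Makino, Schlotter and Yokoi~\cite{KMSY}. The latter algorithm was extended to integral comparison margins in~\cite{Csaji}, and Iwamasa, Kobayashi, Mahara and Takazawa~\cite{IKMT} recently solved the problem for weighted voters. All of these algorithms decide exact popularity. The dual certificates of Section~\ref{sec:dual} adapt those of~\cite{Assign,KMSY}. The probabilistic question in (iv) has an earlier counterpart for stability, due to Aziz et al.~\cite{Aziz}.

Algorithms that nearly solve nearly solvable instances were introduced for constraint satisfaction by Zwick~\cite{Zwick}. Our lower bound passes through a variant of red-blue set cover. Square-root approximations for that problem go back to Carr et al.~\cite{CDKM}, and the ratio was improved by Chlamt\'a\v c, Makarychev and Vakilian~\cite{CMV}. We use the ellipsoid method with partial separation, as in~\cite{CFLP}. The analysis of our reduction combines Russo's lemma with Friedgut's theorem, following Dinur and Safra~\cite{DS} and Khot and Regev~\cite{KR}. The test itself is close in spirit to those of Bansal and Khot~\cite{BK} and Svensson~\cite{Sve}.

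\subsection{Paper structure}

Section~\ref{sec:prelim} defines the models and gives a min--max formula for the margin. Section~\ref{sec:alg} contains the algorithm. Section~\ref{sec:hard} proves the three hardness results, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{One-sided markets}

Let $A$ be a set of $n$ agents. Each agent $a$ has a finite set $E_a$ of \emph{options}, and these sets partition $E$. We are given a matroid on $E$ through an independence oracle, and $\rho$ is its rank function. A \emph{matching} is an independent set $M$ with $|M\cap E_a|\le1$ for all $a$. We write $M(a)$ for the option of $a$ in $M$, and $M(a)=\bot_a$ if there is none. Let $\bar E_a=E_a\cup\{\bot_a\}$. For a vector $x$ and a set $X$, let $x(X)=\sum_{e\in X}x_e$.

In \emph{house allocation}, the options are acceptable agent--house pairs and the matroid enforces the house capacities.

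A \emph{list} of $a$ is a weak order on $\bar E_a$ in which $\bot_a$ is strictly last. A \emph{profile} $L$ has one list for every agent. Let $\Delta^L(N,M)$ be the number of agents who prefer $N$ to $M$, minus the number who prefer $M$ to $N$. The \emph{margin} of $M$ is
\[
g^L(M)=\max_N\Delta^L(N,M)\in\{0,\dots,n\},
\]
where $N$ ranges over all matchings. The matching $M$ is popular exactly when $g^L(M)=0$.

\subsection{Preference variation}

A \emph{scenario} $\mathcal P$ gives each agent $a$ a nonempty set $P_a$ of lists. The margin of $M$ in this scenario is $g^{\mathcal P}(M)=\max\{g^L(M):L\in\prod_aP_a\}$.

\medskip
\noindent\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
\multicolumn{2}{@{\hspace{\parindent}}l}{\textsc{least-margin}}\\
\textbf{Input:} & A one-sided market and scenarios $\mathcal P_1,\dots,\mathcal P_k$.\\
\textbf{Task:} & Find a matching $M$ minimizing $g(M)=\frac1k\sum_{i=1}^kg^{\mathcal P_i}(M)$.
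\end{tabularx}
\medskip

The minimum is denoted by $\OPT$. McCutchen's problem is house allocation with one scenario consisting of one profile. The \emph{uncertainty model} has $k=1$. In the \emph{multilayer model}, each scenario is a single profile. In the \emph{robust model}, each strict list may be changed by a bounded number of adjacent swaps. Cs\'aji~\cite{Csaji} replaces these changes by polynomially many lists per agent without altering any worst-case vote, so this model is also a case of $k=1$. The aggregate model is defined in Section~\ref{sec:agg}.

Fix a scenario. For $e,f\in\bar E_a$, let $v_a(f,e)\in\{-1,0,1\}$ be the largest vote for $f$ against $e$ over the lists in $P_a$. Since agents choose their lists independently,
\begin{equation}\label{eq:margin}
g^{\mathcal P}(M)=\max_N\sum_{a\in A}v_a\bigl(N(a),M(a)\bigr).
\end{equation}
For $e\in\bar E_a$, define
\[
R(e)=\{f\in E_a:v_a(f,e)=1\},\qquad S(e)=\{f\in E_a:v_a(f,e)\ge0\}.
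\]
Thus $R(e)\subseteq S(e)$ and $R(\bot_a)=E_a$, and $e\in S(e)$ for $e\in E_a$.

Write $e\dom f$ if $e$ is at least as good as $f$ in every list of $P_a$. This relation is a preorder, and for $f\in E_a$,
\begin{equation}\label{eq:preorder}
e\dom f\iff f\notin R(e).
\end{equation}
A \emph{class} of $a$ is an equivalence class of this preorder inside $E_a$. Its options are tied in every list, so they have the same sets $R$ and $S$.

\subsection{Dual certificates}\label{sec:dual}

For $C,D\subseteq E$ and $e\in\bar E_a$, let
\[
\cost_{C,D}(e)=
\begin{cases}
-1&\text{if }e\ne\bot_a,\ S(e)\subseteq C\text{ and }R(e)\subseteq D,\\
0&\text{otherwise, if }R(e)\subseteq C,\\
1&\text{otherwise.}
\end{cases}
\]
Every option of cost $-1$ lies in $C$. The cost of an agent in $M$ is the cost of $M(a)$. The \emph{value} of $(C,D)$ for $M$ is
\[
\rho(C)+\rho(D)+\sum_{a\in A}\cost_{C,D}(M(a)).
\]

\begin{lemma}\label{lem:dual}
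Let $v_a:\bar E_a\times\bar E_a\to\{-1,0,1\}$ be any functions with $v_a(e,e)=0$ for all $e$, and $v_a(e,\bot_a)=1=-v_a(\bot_a,e)$ for $e\in E_a$. Then the right-hand side of~\eqref{eq:margin} equals the least value of a pair $(C,D)$ for $M$.
\end{lemma}

\begin{proof}
Given $(C,D)$, let $p(f)=\mathbf 1[f\in C]+\mathbf 1[f\in D]$, so $p(\bot_a)=0$. Checking the three cases gives $v_a(f,e)\le\cost_{C,D}(e)+p(f)$ for all $e,f\in\bar E_a$. Every matching $N$ has $p(N)\le\rho(C)+\rho(D)$. Hence the maximum in~\eqref{eq:margin} is at most the value of $(C,D)$.

Conversely, give $f\in E_a$ the weight $b(f)=v_a(f,M(a))-v_a(\bot_a,M(a))\in\{0,1,2\}$. The maximum in~\eqref{eq:margin} is $\max_Nb(N)+\sum_av_a(\bot_a,M(a))$. By Edmonds' theorem, the dual of weighted matroid intersection has an integral optimum supported on chains~\cite[Ch.~41]{Sch}. That is, there are integers $\beta_a\ge0$ and sets $Z_1\supseteq Z_2\supseteq\cdots$, eventually empty, with
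\[
\beta_a+|\{j:f\in Z_j\}|\ge b(f)\quad(f\in E_a),\qquad
\sum_a\beta_a+\sum_j\rho(Z_j)=\max_Nb(N).
\]
Take $C=Z_1$, $D=Z_2$ and $\alpha_a=\beta_a+v_a(\bot_a,M(a))\ge-1$. Since $b\le2$, we have $\alpha_a+p(f)\ge v_a(f,M(a))$ for all $f\in\bar E_a$.

If $\alpha_a=-1$, this forces $M(a)\ne\bot_a$, $S(M(a))\subseteq C$ and $R(M(a))\subseteq D$. If $\alpha_a=0$, it forces $R(M(a))\subseteq C$. So the cost of $a$ is at most $\alpha_a$, and the value of $(C,D)$ is at most the maximum in~\eqref{eq:margin}.
\end{proof}

In house allocation, we may enlarge $C$ and $D$ to their spans without increasing the value. With unit capacities we can therefore treat them as sets of houses, with $\rho(C)=|C|$.

\section{The approximation algorithm}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm for \textsc{least-margin} that returns a matching $M$ with
\[
g(M)\le10\sqrt{n\cdot\OPT}.
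\]
\end{theorem}

The margin is a maximum of linear functions of $M$, but minimizing it over fractional matchings gives no information: for a single profile the minimum is always zero~\cite{KMN}. We instead relax the matching and its certificate together, and we round the certificate at a threshold $\lambda$.

The main difficulty is that $\rho(C)$ may be of order $n$ even when the margin is zero. It must be almost entirely cancelled by agents of cost $-1$. We show that this cancellation survives the rounding on average over $\lambda$.

\subsection{The relaxation}

Fix an integer $T\ge0$, which is a guess for $k\cdot\OPT$. The variables $x_e\ge0$, for $e\in\bigcup_a\bar E_a$, describe a fractional matching:
\begin{equation}\label{lp:x}
x(\bar E_a)=1\quad(a\in A),\qquad x(Z)\le\rho(Z)\quad(Z\subseteq E).
\end{equation}
By the matroid intersection theorem, such an $x$ is a convex combination of matchings.

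All remaining variables have one copy for each scenario, and we suppress the scenario index. The variables $c,d\in[0,1]^E$ stand for $C$ and $D$. The variables $y_e,z_e\ge0$ are the parts of $x_e$ with cost $-1$ and cost $0$. We require $y_{\bot_a}=0$ and $y+z\le x$, and we abbreviate
\[
m=y+z,\qquad \xi_a=1-m(\bar E_a),\qquad \xi=\sum_a\xi_a.
\]
For every agent $a$ and every $f\in E_a$, we impose
\begin{align}
y(\{e\in\bar E_a:f\in R(e)\})&\le d_f,\label{lp:d}\\
z(\{e\in\bar E_a:f\in R(e)\})+y(\{e\in\bar E_a:f\in S(e)\})&\le c_f.\label{lp:c}
\end{align}
Two more variables $\omega,\pi\ge0$ stand for $\rho(D)$ and for the uncancelled part of $\rho(C)$. They satisfy
\begin{align}
d(I)&\le\omega&&(I\text{ independent}),\label{lp:omega}\\
c(I)&\le\pi+y(E\setminus Z)&&(I,Z\subseteq E,\ \rho(Z\cup I)=\rho(Z)+|I|).\label{lp:pi}
\end{align}
Finally, the scenarios share one budget:
\begin{equation}\label{lp:T}
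\sum_{\text{scenarios}}(\omega+\pi+\xi)\le T.
\end{equation}
Let $\mathcal K_T$ be the polytope defined by all these constraints.

\begin{lemma}\label{lem:valid}
If $T\ge k\cdot\OPT$, then $\mathcal K_T$ is nonempty.
\end{lemma}

\begin{proof}
Let $x$ indicate the choices $M(a)$ of an optimal matching $M$. In each scenario, take a pair $(C,D)$ of least value for $M$, and let $c,d$ be its indicator vectors. Let $y$ and $z$ indicate the choices of cost $-1$ and $0$, and let $Y\subseteq C$ be the support of $y$. Put $\omega=\rho(D)$ and $\pi=\rho(C)-|Y|$. Since $Y$ is independent, $\pi\ge0$.

Then $\omega+\pi+\xi$ is the value of $(C,D)$, so~\eqref{lp:T} follows from Lemma~\ref{lem:dual}. Constraints~\eqref{lp:x}--\eqref{lp:omega} follow from the definitions. For~\eqref{lp:pi}, submodularity gives
\[
|I\cap C|\le\rho(Z\cup C)-\rho(Z)
\le\bigl(\rho(C)-\rho(Y)\bigr)+\rho(Z\cup Y)-\rho(Z)
\le\pi+|Y\setminus Z|.\qedhere
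\]
\end{proof}

The rounding needs only a few of the inequalities~\eqref{lp:pi}. For $\lambda>0$, let
\[
C_\lambda=\{e\in E:c_e\ge\lambda\},\qquad D_\lambda=\{e\in E:d_e\ge\lambda\}.
\]
Let $B$ be the base found by the greedy algorithm for the weights $c$, with a fixed tie-breaking rule. Then $|B\cap C_\lambda|=\rho(C_\lambda)$ for every $\lambda$. Therefore the inequalities
\begin{equation}\label{lp:level}
c(B\setminus C_\mu)\le\pi+y(E\setminus C_\mu)\qquad(0<\mu\le\infty)
\end{equation}
are instances of~\eqref{lp:pi}, and there are at most $|E|+1$ distinct ones. Call a point \emph{roundable} if it satisfies all constraints of $\mathcal K_T$ with~\eqref{lp:pi} replaced by~\eqref{lp:level}, in every scenario.

\begin{lemma}\label{lem:ellipsoid}
For $T\le kn$, one can in polynomial time either find a roundable point or conclude that $\mathcal K_T$ is empty.
\end{lemma}

\begin{proof}
We can test roundability in polynomial time. We check~\eqref{lp:x} by submodular function minimization, \eqref{lp:omega} by the greedy algorithm, and the other constraints directly. If the test fails, it produces a violated inequality of $\mathcal K_T$, with coefficients in $\{0,\pm1\}$ and a polynomially bounded integral right-hand side.

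Run the ellipsoid method for the nonemptiness of $\mathcal K_T$~\cite[Ch.~6]{GLS} with this test as its separation oracle, and stop as soon as a queried point is roundable. Until that moment, every answer is a correct answer of a separation oracle for $\mathcal K_T$. If the method ends by itself, it either reports emptiness correctly or returns a point of $\mathcal K_T$, which is roundable.
\end{proof}

\subsection{Rounding}

Fix a roundable point, a scenario, and a number $\Lambda\in(0,1]$. Write $\cost_\lambda$ for $\cost_{C_\lambda,D_\lambda}$. For $s\ge0$, define
\[
\psi(s)=\min\{s,\Lambda\},\qquad \sigma(s)=\min\{1,\Lambda/s\},
\]
with $\sigma(0)=1$. Then $\sigma$ is nonincreasing and $s\,\sigma(s)=\psi(s)$.

Let $n_a(\lambda)$ be the $m$-mass of the options of $a$ with $\cost_\lambda=-1$. The uncancelled rank at threshold $\lambda$ is
\[
\delta(\lambda)=\rho(C_\lambda)-\sum_an_a(\lambda).
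\]
The next two lemmas compare the two terms of $\delta$ with the same quantity, $\sum_ey_e\sigma(c_e)$.

\begin{lemma}\label{lem:rank}
$\displaystyle\int_0^\Lambda\rho(C_\lambda)\,d\lambda\le\pi+\sum_{e\in E}y_e\,\sigma(c_e)$.
\end{lemma}

\begin{proof}
For $0<t<1$, we have $\sigma(c_e)>t$ exactly when $e\notin C_{\Lambda/t}$. Integrating~\eqref{lp:level} with $\mu=\Lambda/t$ over $t\in(0,1)$ gives
\[
\sum_{e\in B}c_e\,\sigma(c_e)\le\pi+\sum_{e\in E}y_e\,\sigma(c_e).
\]
The left-hand side is $\sum_{e\in B}\psi(c_e)=\int_0^\Lambda|B\cap C_\lambda|\,d\lambda=\int_0^\Lambda\rho(C_\lambda)\,d\lambda$.
\end{proof}

The following inequality is the central step. Its error term is quadratic in $\Lambda$, and this is where the square root comes from.

\begin{lemma}\label{lem:agent}
For an agent $a$, let $\theta_a=\sum_{e\in E_a}m_ed_e$. Then
\[
\sum_{e\in E_a}y_e\,\sigma(c_e)\le\int_0^\Lambda n_a(\lambda)\,d\lambda+2\theta_a+\xi_a+2\Lambda^2.
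\]
\end{lemma}

\begin{proof}
We first record an elementary inequality. If $s,r\ge0$ and $s+r\le1$, then
\begin{equation}\label{eq:scalar}
s\,\sigma(s+r)\le\psi(s)\,(1-r+\Lambda).
\end{equation}
Suppose that $s\le\Lambda$. It suffices to show $\sigma(r)\le1-r+\Lambda$. This is clear for $r\le\Lambda$, and for $r>\Lambda$ it follows from $\Lambda/r-\Lambda=(\Lambda/r)(1-r)\le1-r$. Suppose now that $s>\Lambda$. The left-hand side of~\eqref{eq:scalar} is $\Lambda s/(s+r)$, which is at most $\Lambda(1-r)$ because $(s+r)(1-r)=s+r(1-s-r)\ge s$.

Let $Q$ be a class of $a$ and let $f\in Q$. Split $\bar E_a$ into three parts: the class $Q$, the options strictly above $Q$ in the preorder, and the rest. By~\eqref{eq:preorder}, the rest consists of those $e$ with $f\in R(e)$. Let $m(Q)$, $u_Q$ and $r_Q$ be the $m$-masses of the three parts, so that
\[
1-r_Q=m(Q)+u_Q+\xi_a.
\]
By~\eqref{lp:c}, every $f\in Q$ has $c_f\ge y(Q)+r_Q$. Applying~\eqref{eq:scalar} and summing over the classes, we obtain
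\begin{equation}\label{eq:four}
\sum_{e\in E_a}y_e\,\sigma(c_e)\le\sum_Q\psi(y(Q))\,\bigl(m(Q)+u_Q+\xi_a+\Lambda\bigr).
\end{equation}
We bound the four resulting sums in turn.

\emph{The terms with $m(Q)$.} Let $e\in Q$ and $0<\lambda\le y(Q)$. Then~\eqref{lp:d} gives $R(e)\subseteq D_\lambda$, and~\eqref{lp:c} gives $S(e)\subseteq C_\lambda$. So all of $Q$ has cost $-1$ at these thresholds, and
\[
\sum_Q\psi(y(Q))\,m(Q)\le\int_0^\Lambda n_a(\lambda)\,d\lambda.
\]

\emph{The terms with $u_Q$.} If $e$ is strictly above $Q$, then $e\in R(f)$ for all $f\in Q$. By~\eqref{lp:d}, the classes strictly below $e$ have total $y$-mass at most $d_e$. Exchanging the order of summation gives $\sum_Qy(Q)u_Q\le\sum_{e\in E_a}m_ed_e=\theta_a$.

\emph{The terms with $\xi_a$.} They sum to at most $\xi_a$, since $y(E_a)\le1$.

\emph{The terms with $\Lambda$.} Call $Q$ \emph{heavy} if $Q\subseteq D_\Lambda$, and \emph{light} otherwise. A heavy class has $\Lambda\psi(y(Q))\le\sum_{e\in Q}m_ed_e$, so the heavy classes contribute at most $\theta_a$.

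If light classes exist, choose one that is maximal among them, say $Q_0$, and choose $f\in Q_0$ with $d_f<\Lambda$. No option $e$ of another light class has $e\dom f$, so $f\in R(e)$ for all such $e$. By~\eqref{lp:d}, the other light classes have total $y$-mass less than $\Lambda$. Since $\psi(y(Q_0))\le\Lambda$, the light classes contribute at most $2\Lambda^2$.

Substituting these bounds into~\eqref{eq:four} proves the lemma.
\end{proof}

It remains to control the options of cost $1$.

\begin{lemma}\label{lem:plus}
For every $\lambda\in(0,1]$, the options with $\cost_\lambda=1$, including the symbols $\bot_a$, have total $m$-mass at most $\delta(\lambda)+2\lambda n$.
\end{lemma}

\begin{proof}
We have $m(C_\lambda)\le x(C_\lambda)\le\rho(C_\lambda)$, and all options of cost $-1$ lie in $C_\lambda$. Hence the options of cost $1$ inside $C_\lambda$ have mass at most $\delta(\lambda)$.

Now fix $a$, and let $X$ be the set of options in $\bar E_a\setminus C_\lambda$ with cost $1$. We show that $m(X)\le2\lambda$. Put $F=E_a\setminus C_\lambda$. Every $e\in X$ has $R(e)\cap F\ne\emptyset$, so we may assume that $F$ is nonempty.

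If $F$ has a greatest element $f$, then $f\in R(e)$ for all $e\in X$. Indeed, otherwise $e\dom f$, and transitivity gives $R(e)\cap F=\emptyset$.

If $F$ has no greatest element, it has two incomparable maximal elements $f$ and $f'$. Then $R(e)$ contains $f$ or $f'$ for every $e\in X$. Indeed, otherwise $e\dom f$ and $e\dom f'$. This implies $e\ne\bot_a$, so $e\in F$, and the maximality of $f$ gives $f\dom e\dom f'$, a contradiction.

By~\eqref{lp:c}, we have $m(X)\le c_f<\lambda$ in the first case and $m(X)\le c_f+c_{f'}<2\lambda$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Lemma~\ref{lem:ellipsoid} for $T=0,1,\dots,kn$, and stop at the first roundable point. By Lemma~\ref{lem:valid}, $T\le k\cdot\OPT$. In each scenario, define
\[
\Phi(\lambda)=\rho(C_\lambda)+\rho(D_\lambda)+\sum_a\sum_{e\in\bar E_a}x_e\cost_\lambda(e).
\]
The vector $x-m$ has total mass $\xi$, and costs are at most $1$. So Lemma~\ref{lem:plus} gives
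\begin{equation}\label{eq:phi}
\Phi(\lambda)\le\rho(D_\lambda)+2\delta(\lambda)+2\lambda n+\xi.
\end{equation}
Applying~\eqref{lp:omega} to a greedy base for $d$ gives $\int_0^1\rho(D_\lambda)\,d\lambda\le\omega$. Since $x$ is a convex combination of matchings, \eqref{lp:omega} also gives $\sum_a\theta_a\le\sum_{e\in E}x_ed_e\le\omega$. By Lemmas~\ref{lem:rank} and~\ref{lem:agent},
\[
\int_0^\Lambda\delta(\lambda)\,d\lambda\le\pi+2\omega+\xi+2\Lambda^2n.
\]
Together with~\eqref{eq:phi}, this yields
\[
\int_0^\Lambda\Phi(\lambda)\,d\lambda\le5(\omega+\pi+\xi)+5\Lambda^2n.
\]

Let $\bar\Phi$ be the average of $\Phi$ over the $k$ scenarios. By~\eqref{lp:T}, for every $\Lambda\in(0,1]$,
\[
\min_{0<\lambda\le1}\bar\Phi(\lambda)\le\frac{5\,\OPT}{\Lambda}+5\Lambda n.
\]
Take $\Lambda=\sqrt{\OPT/n}$, or let $\Lambda\to0$ if $\OPT=0$. This shows that the minimum is at most $10\sqrt{n\cdot\OPT}$.

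The function $\bar\Phi$ is piecewise constant. We find a minimizing $\lambda$ by trying $1$ and every positive coordinate of the vectors $c$ and $d$. For this $\lambda$, weighted matroid intersection gives a matching $M$ of least total $\cost_\lambda$, averaged over the scenarios. Its cost is at most that of $x$, because $x$ is a convex combination of matchings. Lemma~\ref{lem:dual} now gives $g(M)\le\bar\Phi(\lambda)$.
\end{proof}

\subsection{Corrupted and random preferences}

\begin{corollary}\label{cor:corrupt}
Suppose that the true profile admits a popular matching, and that $b$ unknown agents report arbitrary lists over their options. From the reports, one can find in polynomial time a matching whose true margin is at most $10\sqrt{2nb}+2b$.
\end{corollary}

\begin{proof}
Changing $b$ lists changes every margin by at most $2b$. So the reported profile has $\OPT\le2b$, and Theorem~\ref{thm:alg} applies.
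\end{proof}

\begin{corollary}\label{cor:sample}
Let $L$ be a random profile that can be sampled, let $g^*=\min_M\mathbb E\,g^L(M)$, and let $\tau>0$. In time polynomial in the size of the market and $1/\tau$, one can find a matching $M$ such that, with probability at least $1-2^{-|E|}$ over the samples,
\[
\mathbb E\,g^L(M)\le10\sqrt{n(g^*+\tau)}+\tau.
\]
\end{corollary}

\begin{proof}
Draw $\lceil n^2(|E|+1)/\tau^2\rceil$ profiles. There are at most $2^{|E|}$ matchings, and margins lie in $[0,n]$. By Hoeffding's inequality, with the stated probability every matching has average margin within $\tau$ of its expectation. Apply Theorem~\ref{thm:alg} with the samples as scenarios.
\end{proof}

\section{Hardness results}\label{sec:hard}

\subsection{A covering problem}

A \emph{unique game} is a biregular bipartite graph $(U,W)$ with a label set $\Sigma$ and a bijection $\varphi_e:\Sigma\to\Sigma$ for every edge $e$. A labeling $\ell$ satisfies the edge $e=(u,v)$ if $\varphi_e(\ell(u))=\ell(v)$. The UGC~\cite{Khot}, in its standard biregular form (see~\cite{KR}), states the following. For every $\zeta>0$ there is a label set for which it is NP-hard to distinguish games where some labeling satisfies a $1-\zeta$ fraction of the edges from games where no labeling satisfies more than a $\zeta$ fraction.

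Let $\mu_q$ be the distribution on subsets of $\Sigma$ that includes each label independently with probability $q$. For a family $\mathcal F\subseteq2^\Sigma$, the \emph{total influence} $\mathrm{Inf}_q(\mathcal F)$ is the expected number of labels whose addition or removal changes membership in $\mathcal F$. We use two known facts, which are also the basis of~\cite{DS}.
\begin{itemize}
\item \textbf{Russo's lemma}~\cite{Russo}. If $\mathcal F$ is closed under supersets, then $\frac{d}{dq}\mu_q(\mathcal F)=\mathrm{Inf}_q(\mathcal F)$.
\item \textbf{Friedgut's theorem}~\cite{Fri}. For every closed interval in $(0,1)$ and all $K,\kappa>0$, there is an integer $J\ge1$, independent of $\Sigma$, with the following property. If $q$ lies in the interval and $\mathrm{Inf}_q(\mathcal F)\le K$, then $\mu_q(\mathcal F\triangle\mathcal G)\le\kappa$ for some family $\mathcal G$ that depends on at most $J$ labels.
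\end{itemize}

A \emph{$w$-system of size $t$} consists of a set $V$ of $t$ variables and a list of $t$ constraints. Each constraint consists of $w$ pairwise disjoint nonempty subsets of $V$, called its \emph{terms}. A set $X\subseteq V$ \emph{satisfies} a constraint if it contains one of its terms.

\begin{lemma}\label{lem:gap}
Assume the UGC. For every integer $w\ge3$ and every rational $\eta\in(0,1/4)$, it is NP-hard to distinguish the following two cases for a $w$-system of size $t$.
\begin{description}
\item[Yes:] Some $X$ with $|X|\le(1/w+\eta)t$ satisfies all but at most $\eta t$ constraints.
\item[No:] Every $X$ satisfies at most $|X|+\eta t$ constraints.
\end{description}
\end{lemma}

\begin{proof}
Put $p=1/w+\eta/2$ and $\gamma=\eta/10$. Choose $r$ with $w(1-\gamma/2)^r\le\gamma$, and put $\kappa=\gamma/(wr)$. Let $J$ be given by Friedgut's theorem for the interval $[1/w,p]$, $K=2/\eta$ and $\kappa$. Finally, put $\zeta=\gamma/(wr^2J^2)$.

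Take a unique game for this $\zeta$. Replace each vertex of $W$, together with its edges, by $\lceil(wr)^2/\gamma\rceil$ copies. This preserves biregularity and the optimum of the game.

\medskip\noindent\textbf{Construction.}
We first describe a weighted system. Its variables are the pairs $(v,H)$ with $v\in W$ and $H\subseteq\Sigma$, and the weight of $(v,H)$ is $\mu_p(H)/|W|$. A random constraint is generated as follows.
\begin{enumerate}
\item Choose $u\in U$ uniformly.
\item Partition $\Sigma$ into $\Sigma_1,\dots,\Sigma_w$ by placing each label uniformly and independently.
\item For $i\in[w]$ and $j\in[r]$, independently choose a uniform edge $e_{ij}=(u,v_{ij})$ at $u$.
\item Let the $i$th term be $\{(v_{ij},H):j\in[r],\ H\supseteq\varphi_{e_{ij}}(\Sigma_i)\}$.
\end{enumerate}

\noindent\textbf{Completeness.}
Let $\ell$ satisfy a $1-\zeta$ fraction of the edges. The set $X=\{(v,H):\ell(v)\in H\}$ has weight $p$. Let $i$ be the index with $\ell(u)\in\Sigma_i$. If $\ell$ satisfies $e_{i1},\dots,e_{ir}$, then the $i$th term lies in $X$. So a random constraint is unsatisfied with probability at most $r\zeta\le\gamma$.

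\medskip\noindent\textbf{Soundness.}
Suppose that no labeling satisfies more than a $\zeta$ fraction of the edges. Let $X$ be a set of variables of weight $\alpha$. For $v\in W$, define
\[
\mathcal F_v=\{H:(v,H')\in X\text{ for all }H'\supseteq H\}.
\]
This family is closed under supersets. The $i$th term lies in $X$ exactly when $\varphi_{e_{ij}}(\Sigma_i)\in\mathcal F_{v_{ij}}$ for all $j$.

Let $\alpha_u$ be the average of $\mu_p(\mathcal F_v)$ over the edges $(u,v)$ at $u$. By biregularity, the average of $\alpha_u$ is at most $\alpha$. Call $u$ \emph{full} if $\alpha_u>1-\gamma$. The fraction of full vertices is at most $\alpha/(1-\gamma)\le\alpha+2\gamma$.

By Russo's lemma and the mean value theorem, each $v$ has a value $q_v\in[1/w,p]$ with $\mathrm{Inf}_{q_v}(\mathcal F_v)\le2/\eta$. Friedgut's theorem gives a family $\mathcal G_v$ that depends only on a set $J_v$ of at most $J$ labels and has $\mu_{q_v}(\mathcal F_v\triangle\mathcal G_v)\le\kappa$. In particular, $\mu_{q_v}(\mathcal G_v)\le\mu_p(\mathcal F_v)+\kappa$. The \emph{core} of an edge $e=(u,v)$ is $\varphi_e^{-1}(J_v)$.

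Let $\beta$ be the probability that two independent edges at a uniform $u$ have intersecting cores. Label each $v$ by a random element of $J_v$. Independently, label each $u$ by a random element of the core of a random edge at $u$. Where these sets are empty, use an arbitrary label. In expectation, this labeling satisfies at least a $\beta/J^2$ fraction of the edges. Hence $\beta\le\zeta J^2$.

Fix $i$ and write $e_j=(u,v_j)$ for $e_{ij}$. Condition on $u,e_1,\dots,e_r$, and suppose that the $r$ cores are pairwise disjoint. The set $\Sigma_i$ has distribution $\mu_{1/w}$. Generate it by giving the labels independent uniform numbers in $[0,1]$ and taking those with number at most $1/w$. Let $H_j\supseteq\Sigma_i$ consist of the labels with number at most $q_{v_j}$.

If the $i$th term lies in $X$, then $\varphi_{e_j}(H_j)\in\mathcal F_{v_j}$ for all $j$. Outside an event of probability at most $r\kappa$, this implies $\varphi_{e_j}(H_j)\in\mathcal G_{v_j}$ for all $j$. These last $r$ events are independent, because the cores are disjoint. So the conditional probability that the term lies in $X$ is at most
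\[
r\kappa+\prod_{j=1}^r\bigl(\mu_p(\mathcal F_{v_j})+\kappa\bigr).
\]
For a fixed $u$ that is not full, the expectation of the product over $r$ independent edges is $(\alpha_u+\kappa)^r\le(1-\gamma/2)^r$. The cores fail to be disjoint with probability at most $r^2\beta$. A union bound over $i$ shows that $X$ satisfies a random constraint with probability at most
\[
\alpha+2\gamma+w\bigl(r^2\zeta J^2+r\kappa+(1-\gamma/2)^r\bigr)\le\alpha+5\gamma.
\]

\noindent\textbf{Removing weights.}
By the initial copying, the $wr$ vertices $v_{ij}$ are distinct with probability at least $1-\gamma$. Condition on this event. The terms become disjoint, and every probability changes by at most $\gamma$. The terms are nonempty, since the $i$th one contains $(v_{i1},\Sigma)$.

The constraints are now drawn uniformly from a list of polynomial length, and the variable weights have a polynomially bounded common denominator. Replace each variable by a number of copies proportional to its weight, and put all its copies into each term that contained it. Repeat all constraints equally often, choosing the multiplicities so that both totals equal the same polynomially bounded $t$.

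In the Yes case, take all copies of the variables in $X$. In the No case, apply the soundness bound to the variables all of whose copies were chosen. The total error is at most $6\gamma\le\eta$ in both cases.
\end{proof}

\subsection{The square root is necessary}

\begin{theorem}\label{thm:tight}
Assume the UGC. For every $\gamma>0$ and all sufficiently small $\eps>0$, it is NP-hard to distinguish
\[
\OPT\le\eps n\qquad\text{from}\qquad\OPT\ge(1-\gamma)\sqrt\eps\,n,
\]
even in house allocation with unit capacities and one strict profile. Consequently, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm guarantees a margin of at most $(1-\gamma)\sqrt{n\cdot\OPT}$.
\end{theorem}

\begin{proof}
Take a $w$-system of size $t$ from Lemma~\ref{lem:gap}, with $\eta=1/w^2$. The houses are the variables in $V$ and one house $h_\Gamma$ for each constraint $\Gamma$. Every variable has an \emph{owner}, who accepts only that house. Every term $\tau$ of a constraint $\Gamma$ has an agent, who ranks the houses of $\tau$ in an arbitrary order and then $h_\Gamma$. Thus $n=(w+1)t$.

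In the Yes case, let $X$ be the promised set. Give every owner its house. For each satisfied constraint $\Gamma$, give $h_\Gamma$ to one of its agents whose term lies in $X$. Let $C$ be the set of all $2t$ houses, and let $D=X$. Every matched agent has cost $-1$, and every other agent has cost $0$. The value of $(C,D)$ is therefore $|X|$ plus the number of unsatisfied constraints. By Lemma~\ref{lem:dual},
\[
\OPT\le\Bigl(\frac1w+\frac2{w^2}\Bigr)t=\eps_wn,
\qquad\text{where }\eps_w=\frac{w+2}{w^2(w+1)}.
\]

In the No case, take any matching $M$ and any sets of houses $C,D$. Every agent of cost $-1$ holds a house of $C$. So the value of $(C,D)$ is the sum of three nonnegative terms: $|D|$, the number of houses in $C$ that are not held at cost $-1$, and the number of agents of cost $1$.

Let $X=D\cap V$, and let $\Gamma$ be a constraint that $X$ does not satisfy. No agent can hold $h_\Gamma$ at cost $-1$, since its term would have to lie in $D$. One of the following cases applies.
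\begin{itemize}
\item The house $h_\Gamma$ is in $C$. Then it contributes to the second term.
\item The house $h_\Gamma$ is not in $C$, and some agent of $\Gamma$ is unmatched. This agent contributes to the third term.
\item All agents of $\Gamma$ are matched. Then at least $w-1$ of them hold houses in $V$, which can happen for at most $t/(w-1)$ constraints.
\end{itemize}
At least $t-|X|-\eta t$ constraints are unsatisfied, so the value is at least $(1-\eta)t-t/(w-1)$. By Lemma~\ref{lem:dual},
\[
\OPT\ge\Bigl(1-\frac1{w^2}-\frac1{w-1}\Bigr)\frac{n}{w+1}.
\]

Given $\eps$, choose the least $w\ge3$ with $\eps_w\le\eps$. As $\eps\to0$, we have $w\sqrt\eps\to1$, which proves the first statement. The second follows by applying the first with $\gamma/2$, since the margin of a given matching is computable in polynomial time.
\end{proof}

\subsection{Aggregated preferences}\label{sec:agg}

For two profiles $L_1,L_2$, the \emph{aggregate margin} of $M$ is
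\[
\max_N\bigl(\Delta^{L_1}(N,M)+\Delta^{L_2}(N,M)\bigr).
\]
Here the same challenger $N$ must be used in both profiles. Cs\'aji~\cite{Csaji} decides in polynomial time whether aggregate margin zero is attainable. That algorithm has no approximate counterpart.

\begin{theorem}\label{thm:agg}
Assume the UGC. For every $\eps>0$, it is NP-hard to distinguish whether the least aggregate margin is at most $\eps n$ or at least $(1/2-\eps)n$, even in house allocation with unit capacities and two strict profiles.
\end{theorem}

\begin{proof}
Take a $w$-system of size $t$ from Lemma~\ref{lem:gap}, with $1/w+3\eta\le\eps$. Every variable is a house. Each constraint, with terms $\tau_1,\dots,\tau_w$, is represented by two agents, so $n=2t$. Each of these agents has its own \emph{private} houses $h_1,\dots,h_w$, and its two lists are
\[
\tau_1\succ h_1\succ\dots\succ\tau_w\succ h_w
\qquad\text{and}\qquad
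\tau_w\succ h_w\succ\dots\succ\tau_1\succ h_1.
\]
Each term is ordered internally in the same way in both lists.

Let $v_a$ be half the sum of the two votes of $a$. It satisfies the assumptions of Lemma~\ref{lem:dual}, so the aggregate margin is twice the least value of a pair $(C,D)$. Houses in different blocks $\tau_i\cup\{h_i\}$ compare with vote $0$. Hence $R(h_i)=\tau_i$, and $S(e)$ contains a private house of $a$ for every $e\in E_a$.

In the Yes case, take $C=X$ and $D=\emptyset$. Give each agent of a satisfied constraint a house $h_i$ with $\tau_i\subseteq X$, and leave the other agents unmatched. The value is at most $|X|+2\eta t$. So the aggregate margin is at most $(1/w+3\eta)n\le\eps n$.

In the No case, take any matching and any sets of houses $C,D$, and let $X=C\cap V$. Each agent of cost $-1$ has one of its private houses in $C$. So the value is at least $|X|$ plus the number of agents of cost $1$.

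At least $2(t-|X|-\eta t)$ agents belong to constraints that $X$ does not satisfy. Each of them has cost $1$ unless it holds one of the $t$ houses in $V$. The value is therefore at least
\[
\max\{|X|,\ t-|X|-2\eta t\}\ge(1/2-\eta)t,
\]
and the aggregate margin is at least $(1/2-\eta)n$.
\end{proof}

The functions $v_a$ in this proof are the votes of partial orders. So Theorem~\ref{thm:alg} also cannot be extended to partial orders in which an agent abstains between incomparable houses, assuming the UGC and $\mathrm P\ne\mathrm{NP}$.

\subsection{Popularity with highest probability}

In the \emph{lottery model}, each agent independently draws its list from an explicitly given distribution. Corollary~\ref{cor:sample} approximates the least expected margin in this model. The highest probability of being popular is much less tractable.

\begin{theorem}\label{thm:prob}
For every $\eps\in(0,1/2)$, it is NP-hard to distinguish whether some matching is popular with probability at least $1-\eps$, or every matching is popular with probability at most $\eps$. This holds in capacitated house allocation where every agent has at most two possible lists, each strict and containing at most two houses.
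\end{theorem}

\begin{proof}
We may assume that $\eps$ is rational. Take an instance of set cover whose least cover has size $s^*$. By duplicating sets, assume that every element $u$ lies in $k_u\ge2$ sets. Fix a rational $q\in(0,1/2]$.

There is a house $h_u$ of capacity $k_u-1$ for each element $u$, a house $h_F$ of capacity one for each set $F$, and a further house $h_0$ of capacity one. The agents are as follows.
\begin{itemize}
\item For every pair $u\in F$, an agent $a_{u,F}$ has the list $h_u\succ h_F$.
\item For every set $F$, an agent $o_F$ has the list $h_F\succ h_0$ with probability $1-q$, and the reverse list with probability $q$.
\item An agent $o_0$ accepts only $h_0$.
\end{itemize}
We show that the highest probability of popularity is $(1-q)^{s^*}$.

Given a least cover, match $o_0$ to $h_0$ and each $o_F$ to $h_F$. For each $u$, leave unmatched one agent $a_{u,F}$ with $F$ in the cover, and assign the other $k_u-1$ agents to $h_u$. With probability $(1-q)^{s^*}$, every $o_F$ with $F$ in the cover ranks $h_F$ first.

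In that event, let $D=\emptyset$, and let $C$ consist of all options at $h_0$, at the houses $h_u$, and at the houses $h_F$ of the cover. These houses are filled by agents of cost $-1$, and all other agents have cost $0$. By Lemma~\ref{lem:dual}, the matching is popular.

Conversely, let $M$ be any matching. For each $u$, some agent $a_{u,F}$ is not at $h_u$, and the sets $F$ obtained in this way form a cover. Fix such an agent and its set $F$.
\begin{itemize}
\item Suppose that $o_F$ holds $h_F$, so $a_{u,F}$ is unmatched. If $o_F$ ranks $h_0$ first, move $o_F$ to $h_0$ and $a_{u,F}$ to $h_F$. Two agents gain, and at most one is evicted.
\item Suppose that $o_F$ does not hold $h_F$. If $o_F$ ranks $h_F$ first, move it there. If some $a_{u',F}$ held $h_F$, move that agent to $h_{u'}$, evicting at most one agent. Again, more agents gain than lose.
\end{itemize}
In either case, $M$ can be popular for at most one of the two lists of $o_F$, and that list has probability at most $1-q$. By independence, $M$ is popular with probability at most $(1-q)^{s^*}$.

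For every constant $K$, it is NP-hard to distinguish $s^*\le s$ from $s^*\ge Ks$, where $s\ge1$ is part of the input~\cite{BGLR}. Take $q=\eps/s$, and choose $K$ with $e^{-\eps K}\le\eps$. The highest probability is at least $1-\eps$ in the first case and at most $\eps$ in the second.
\end{proof}

\section{Conclusions}\label{sec:concl}

In one-sided markets, a least margin of $\eps n$ can be approximated by a margin of order $\sqrt\eps\,n$, and under the UGC this order is optimal. Ties, matroid constraints, and the uncertainty, robust and multilayer models do not change the answer. Aggregating two profiles does change it, although the exact problem remains easy there.

Several questions remain. The best constant in Theorem~\ref{thm:alg} lies between $1$ and $10$. Our lower bound concerns instances in which $\OPT$ is a small constant fraction of $n$. It does not exclude an approximation ratio below $\sqrt n$, which would require a better guarantee when $\OPT$ is very small; the results of~\cite{CMV} suggest that this may be possible. Finally, our certificates use the fact that every agent may stay unmatched. We do not know the right guarantee when only perfect assignments or common bases compete.

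\end{document}
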